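\documentclass[leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\nor}[1]{\|#1\|_\infty}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Optimal H\"older estimates with stochastic forcing]{Optimal H\"older estimates for Hamilton-Jacobi equations with stochastic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove interior H\"older estimates for coercive Hamilton-Jacobi equations with an additive forcing $f(x)\cdot dB$. For first order equations, the estimate depends on $f$ only through its supremum norm. For degenerate second order equations this is false, and the threshold on the Besov scale is $B^1_{\infty,2}$. In both cases we obtain the optimal probability tail, and every H\"older exponent below the limits set by the unforced equation and by the Brownian motion.
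\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the equations
\begin{equation}\label{E:1}
du+H(Du,x,t)\,dt=f(x)\cdot dB
\end{equation}
and
\begin{equation}\label{E:2}
du+F(D^2u,Du,x,t)\,dt=f(x)\cdot dB,
\end{equation}
where $x\in\RR^d$, $B$ is an $m$-dimensional Brownian motion on $(\Omega,\mathbf F,\bP)$, $F$ is degenerate elliptic, and $H$ and $F$ grow like $|Du|^q$. Cardaliaguet and Seeger \cite{CSe} showed that bounded solutions satisfy an interior H\"older estimate that does not involve the regularity of $H$ or $F$. Their estimate holds for some small exponent, its tails decay like any negative power, and it requires
\begin{equation}\label{A:old}
\nu+\nor f+\nor f\nor{Df}+\nu\nor f\nor{D^2f}\le K,
\end{equation}
where $\nu$ is the size of the diffusion. This condition is preserved by the homogenization scaling $u^\eps(x,t)=\eps u(x/\eps,t/\eps)$, which replaces $\nu$ by $\eps\nu$ and $f$ by $f^\eps(x)=\eps^{1/2}f(x/\eps)$.

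We determine how much regularity of $f$ is needed, which exponents can be reached, and how fast the tails decay.

\subsection{Main results}
Let $m_+(X)$ and $m_-(X)$ be the maximum and the minimum of $v\cdot Xv$ over $|v|\le1$. For $A>1$, $q>1$ and $\nu\ge0$, put
\[
F^-_{A,\nu}(X,p)=-\nu m_+(X)+A^{-1}|p|^q,\qquad F^+_{A,\nu}(X,p)=-\nu m_-(X)+A|p|^q.
\]
As in \cite{CSe}, we assume that
\begin{equation}\label{A:F}
F^-_{A,\nu}(X,p)-A\le F(X,p,x,t)\le F^+_{A,\nu}(X,p)+A,
\end{equation}
and the same for $H$ with $\nu=0$. We use the equations only through the inequalities
\begin{equation}\label{E:ineq}
\begin{cases}
du+[F^-_{A,\nu}(D^2u,Du)-A]\,dt\le f\cdot dB,\\
du+[F^+_{A,\nu}(D^2u,Du)+A]\,dt\ge f\cdot dB.
\end{cases}
\end{equation}
Let $Q_r=\ol B_r\times[-r,0]$. For $0<\alpha<1$, set $\beta=q-\alpha(q-1)$ and
\[
[u]_{\alpha,U}=\sup_{(x,t)\ne(y,s)\in U}\frac{|u(x,t)-u(y,s)|}{|x-y|^\alpha+|t-s|^{\alpha/\beta}}.
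\]
We denote by $\alpha_*=\alpha_*(A,q,d)$ the best exponent for the unforced first order problem. It is the supremum of the $\alpha\in(0,1)$ for which $[w]_{\alpha,Q_{1/2}}$ is bounded uniformly over all $w\in C(Q_1)$ with
\begin{equation}\label{E:hom}
0\le w\le1,\qquad \del_tw+A^{-1}|Dw|^q\le0\le\del_tw+A|Dw|^q.
\end{equation}
It is known that $\alpha_*>0$ \cite{CC,CSi}. Finally, let $p(M,\lambda)$ be the outer probability that \eqref{E:ineq} has a solution $u\in C(Q_1)$ with
\[
\osc_{Q_1}u\le M\quad\text{and}\quad[u]_{\alpha,Q_{1/2}}>\lambda.
\]

\begin{theorem}\label{T:1}
Let $\nu=0$, $q>1$ and $0<\alpha<\min\{\alpha_*,\frac q{q+1}\}$. Assume that $f\in C^1_b(\RR^d,\RR^m)$ and $\nor f\le K$. There exist $C,c>0$, depending only on $A,q,d,\alpha,K$, such that
\begin{equation}\label{main}
p(M,\lambda)\le\exp\Big(-c\,\frac{M^2}{\nor f^2}\Big(\frac\lambda M\Big)^{\beta/\alpha}\Big)\quad\text{for all }M\ge1\text{ and }\lambda\ge CM^{q/\beta}.
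\end{equation}
\end{theorem}

The differentiability of $f$ serves only to define solutions. Neither a modulus of continuity of $f$ nor the dimension $m$ enters the constants. If a random solution satisfies $0\le u\le\mathcal S$, as in \cite{CSe}, then
\[
\bP([u]_{\alpha,Q_{1/2}}>\lambda)\le\bP(\mathcal S>M)+p(M,\lambda).
\]
Note that $\alpha<q/(q+1)$ means $\beta/\alpha>2$.

For second order equations some regularity is needed, but only below the length scale $\nu$. Let
\[
\omega_1(f,r)=\sup_{|h|\le r}\nor{f(\cdot+h)-f},\qquad\omega_2(f,r)=\sup_{|h|\le r}\nor{f(\cdot+h)+f(\cdot-h)-2f},
\]
\begin{equation}\label{N}
N_\nu(f)=\frac{\omega_1(f,\nu)}{\nu^{1/2}}+\nu^{1/2}\Big(\int_0^\nu\Big(\frac{\omega_2(f,r)}r\Big)^2\frac{dr}r\Big)^{1/2}.
\end{equation}
For fixed $\nu$, the quantity $\nor f+N_\nu(f)$ is a norm on the Besov space $B^1_{\infty,2}$, which contains $C_b^{1,\delta}$ for every $\delta>0$.

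\begin{theorem}\label{T:2}
Let $\nu>0$, $q>2$, $0<\alpha<\min\{\alpha_*,\frac q{q+1}\}$ and $\alpha\le\frac{q-2}{q-1}$. Assume that $f\in C^2_b(\RR^d,\RR^m)$ and
\[
\nu+\nor f+N_\nu(f)\le K.
\]
Then \eqref{main} holds with $C,c>0$ depending only on $A,q,d,m,\alpha,K$.
\end{theorem}

These theorems do not assert that solutions of small oscillation exist. For the initial value problem, a further condition is needed to keep the solution bounded; see \cite[Theorem 1.3(b)]{Se}. We use
\[
[f]_{1/2}=\int_0^\infty\omega_1(f,r)\,r^{-3/2}\,dr.
\]

\begin{theorem}\label{T:3}
Assume the hypotheses of Theorem \ref{T:1} or \ref{T:2}, and let $[f]_{1/2}\le K$ and $0<t_*<T$. Let $u$ be almost surely a bounded continuous solution of \eqref{E:ineq} on $\RR^d\times[0,T]$ with $|u(\cdot,0)|\le K$. There exist $C,c>0$, depending only on $A,q,d,m,\alpha,K,t_*,T$, such that
\[
\bP\big([u]_{\alpha,\RR^d\times[t_*,T]}>\lambda\big)\le2\exp\big(-c\lambda^2/\nor f^2\big)\quad\text{for all }\lambda\ge C.
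\]
\end{theorem}

Since $\omega_j(f,r)\le\min\{2^j\nor f,r^j\nor{D^jf}\}$, condition \eqref{A:old} bounds both $N_\nu(f)$ and $[f]_{1/2}$. Moreover, $N_{\eps\nu}(f^\eps)=N_\nu(f)$ and $[f^\eps]_{1/2}=[f]_{1/2}$. For the scaled equations, Theorem \ref{T:3} therefore gives the tail $2e^{-c\lambda^2/\eps}$ for the seminorm over all of $\RR^d$. The corresponding bound in \cite[Theorems 1.3 and 1.4]{CSe} is $C\eps^{p/2}\lambda^{-\sigma p}$ on balls.

Our last result shows that Theorems \ref{T:1} and \ref{T:2} are sharp.

\begin{theorem}\label{T:4}
\begin{enumerate}[(a)]
\item The estimate \eqref{main} fails if $\alpha>\alpha_*$ or $\alpha\ge\frac q{q+1}$. If $\nu>0$ and $d\ge2$, it fails for $\alpha>\frac{q-2}{q-1}$, and hence for every $\alpha$ when $q\le2$.
\item If $f=0$, then $p(M,cM^{q/\beta})=1$ for some $c>0$ and all large $M$.
\item If $f$ is constant and $0<|f|\le1$, then, for some $C>0$ and all $\lambda\ge M\ge1$,
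\[
p(M,\lambda)\ge\exp\big(-CM^2|f|^{-2}(\lambda/M)^{\beta/\alpha}\big).
\]
\item Theorem \ref{T:2} is false if the $L^2(dr/r)$ norm in \eqref{N} is replaced by the $L^s(dr/r)$ norm with $2<s\le\infty$. It is also false if the bound on $N_\nu(f)$ is replaced by $\omega_1(f,\cdot)\le\omega$, where $\omega$ is any concave modulus with $\omega(r)/r\to\infty$ as $r\to0$.
\end{enumerate}
\end{theorem}

Some questions remain open. We do not compute $\alpha_*$ or treat the endpoint $\alpha=\alpha_*$. We do not know whether $N_\nu(f)$ can be replaced by $\nu^{1/2}\nor{Df}$; the Lipschitz class and $B^1_{\infty,2}$ are not comparable. We make no claim of optimality for the condition on $[f]_{1/2}$.

\subsection{Background}
H\"older estimates that rest on coercivity alone were obtained for deterministic equations in \cite{C,CC,CDLP,CSi,SV}, and recently under degenerate coercivity in \cite{GPM}. Seeger \cite{Se} treated \eqref{E:1} for convex $H=H(p)$, and \cite{CSe} treated the general case. We are not aware of an earlier improvement of \cite{CSe}. From these two papers we take the reduction to integrals of the noise along controlled trajectories. The improvement of oscillation scheme and its singular barrier are due to Cardaliaguet and Silvestre \cite{CSi}.

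In \cite{Se,CSe}, the integrals $\int f(\gamma)\cdot dB$ are bounded by integration by parts, which brings in $Df$. We instead let the solution bound them. A subsolution of oscillation $M$ bounds their penalized supremum over the unit time interval. Gaussian concentration converts this into a bound on the mean of that supremum, and the independence of increments passes the bound down to short intervals. Concentration and additivity properties of such suprema are also central in the study of curves in a Brownian potential \cite{OPW,OP}.

For second order equations, the controlled diffusion can exploit frequencies of $f$ above $1/\nu$. We estimate this effect by a Lindeberg type replacement, in the spirit of martingale central limit theorems \cite{Bol}, combined with a square function bound for the possibly degenerate quadratic variation.

\subsection{Organization of the paper}
Section \ref{S:prelim} reduces the H\"older estimate to a bound on the mean of a control problem. Theorems \ref{T:1}, \ref{T:2}, \ref{T:3} and \ref{T:4} are proved in Sections \ref{S:first}, \ref{S:second}, \ref{S:apps} and \ref{S:opt}, respectively. Appendix \ref{S:app} contains the high frequency estimate.

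\subsection{Notation}
We write $q'=q/(q-1)$ and assume $K\ge1$. The letters $C,c$ denote positive constants with the dependence stated in the theorem being proved. We fix $\kappa\in(\alpha/\beta,1/2)$. For a covariance matrix $\Sigma$, $P_\Sigma$ is convolution with the Gaussian law $N(0,\Sigma)$. In matrix expressions, a scalar stands for that multiple of the identity.

\section{Preliminaries}\label{S:prelim}

\subsection{Pathwise viscosity solutions}
Until Section \ref{S:opt} we reverse time. Thus $Q_r=\ol B_r\times[0,r]$, and $B$ is a Brownian motion on $[0,1]$, extended by constants. A continuous function $u$ is a \emph{subsolution} if $\tilde u=u+f\cdot B$ satisfies
\[
-\del_t\tilde u+F^-_{A,\nu}(D^2\tilde u-D^2f\cdot B,\,D\tilde u-Df\cdot B)\le A
\]
in the viscosity sense. Supersolutions are defined with $F^+_{A,\nu}$ and $\ge-A$. This is the meaning given to \eqref{E:ineq} in \cite{CSe}, and it makes sense for every continuous driving path. When $\nu=0$, second derivatives are omitted throughout and $C^2_b$ is replaced by $C^1_b$.

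\subsection{A control problem}
A \emph{control} on $J=[s,t]$ is an It\^o process $dX=b\,dr+\sigma\,dW$ on an auxiliary filtered probability space, with expectation $\EE$. Here $W$ is a scalar Brownian motion, $b$ and $\sigma$ are progressively measurable and $\RR^d$-valued, $b$ is bounded, and $|\sigma|^2\le2\nu$. For $g\in C^2_b$, the function $h(r)=\EE g(X_r)$ is Lipschitz. Integrals of Lipschitz functions against $B$ are defined by parts, so that
\begin{equation}\label{parts}
\Big|\int_Jh\cdot dB\Big|\le\osc_JB\,\Big(|h(s)|+\int_J|h'|\Big).
\end{equation}
For $\eta>0$ and an interval $I\subset[0,1]$, define
\[
\V_\eta(g;I)=\sup_{J\subset I}\ \sup_X\Big\{\Big|\int_J\EE g(X_r)\cdot dB\Big|-\eta\,\EE\int_J|b|^{q'}dr\Big\}.
\]
This is finite by \eqref{parts}, and $\V_{2\eta}(g_0+g_1;I)\le\V_\eta(g_0;I)+\V_\eta(g_1;I)$.

A Borel function $Y$ of $B$ is called $L$-Lipschitz if $|Y(B+h)-Y(B)|\le L\|\dot h\|_{L^2}$. For example, $\V_\eta(g;I)$ is $\nor g|I|^{1/2}$-Lipschitz. We use two standard facts \cite{Bor,Le}. First, $L$-Lipschitz variables satisfy $\operatorname{Var}Y\le L^2$ and
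\begin{equation}\label{conc}
\bP(Y>\bE Y+s)\le e^{-s^2/(2L^2)},\qquad\bE\max_{i\le n}Y_i\le\max_{i\le n}\bE Y_i+L\sqrt{2\log n}.
\end{equation}
Second, by Borell's inequality, if $E$ is a Borel set of paths with $\bP(B\in E)\ge1/2$, then, outside an event of probability at most $e^{-s^2/2}$,
\begin{equation}\label{borell}
B=\zeta+h\quad\text{for some }\zeta\in E\text{ and }\|\dot h\|_{L^2}\le s.
\end{equation}

\subsection{Comparison with homogeneous equations}
We remove the noise by subtracting a value function. As in \cite{Kr}, convexity allows us to mollify it.

\begin{lemma}\label{L:corr}
For $\Lambda>0$ there is $\eta=\eta(\Lambda,q)>0$ with the following property. Given $g\in C^2_b$, $I$, $R,\delta>0$ and a path $B$, there is a smooth $\phi$ such that $z=\phi-g\cdot B$ satisfies
\[
|z|\le\V_\eta(g;I)+\delta,\qquad-\del_t\phi\ge\nu m_+(D^2z)+\Lambda|Dz|^q-\delta\qquad\text{on }\ol B_R\times I.
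\]
\end{lemma}

\begin{proof}
Choose $\eta$ so that $\sup_b(b\cdot p-\eta|b|^{q'})=2^q\Lambda|p|^q$. Let $\zeta$ be equal to $B$ on $I$ and constant on either side of $I$. For $t<2$, set
\[
z_0(x,t)=\sup_{X_t=x}\Big\{\int_t^2\EE g(X_r)\cdot d\zeta-\eta\,\EE\int_t^2|b|^{q'}dr\Big\}.
\]
The control $X\equiv x$ is admissible, so $|z_0|\le\V_\eta(g;I)$. Write $L=b\cdot D+\frac12\tr(\sigma\sigma^tD^2)$. Integration by parts shows that $\phi_0=z_0+g\cdot\zeta$ is the value function of a classical problem with running reward $-Lg\cdot\zeta-\eta|b|^{q'}$. We apply the dynamic programming principle \cite{FS} with a constant pair $(b,\sigma)$ on a short time interval. For every such pair, this gives
\[
-\del_t\phi_0\ge Lz_0-\eta|b|^{q'}
\]
in the sense of distributions. Let $\phi$ and $z_\eps$ be the space-time mollifications of $\phi_0$ and $z_0$ at scale $\eps$. Mollifying and then maximizing over $(b,\sigma)$ yields
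\[
-\del_t\phi\ge\nu m_+(D^2z_\eps)+2^q\Lambda|Dz_\eps|^q.
\]
As $\eps\to0$, the difference $\phi-g\cdot\zeta-z_\eps$ and its first two spatial derivatives tend to $0$ locally uniformly. The claim follows for small $\eps$.
\end{proof}

\begin{lemma}\label{L:comp}
For $\theta\in(0,1)$ there is $\eta=\eta(\theta,A,q)>0$ with the following property. If $u$ is a solution with coefficient $g$ on $\ol B_R(x_0)\times I$ and $0<\delta\le1$, then there are continuous functions $\ul u$ and $\ol u$, within $\V_\eta(g;I)+\delta$ of $u$, such that
\[
-\del_t\ul u+F^-_{A+\theta,\nu}(D^2\ul u,D\ul u)\le A+1,\qquad-\del_t\ol u+F^+_{A+\theta,\nu}(D^2\ol u,D\ol u)\ge-A-1.
\]
\end{lemma}

\begin{proof}
Choose $\Lambda$ so that, for all $p,p'\in\RR^d$,
\[
A^{-1}|p+p'|^q+\Lambda|p'|^q\ge(A+\theta)^{-1}|p|^q,\qquad A|p-p'|^q\le(A+\theta)|p|^q+\Lambda|p'|^q.
\]
Let $(\phi,z)$ and $(\phi',z')$ be given by Lemma \ref{L:corr} for $g$ and $-g$. Put $\ul u=u-z=\tilde u-\phi$ and $\ol u=u+z'=\tilde u+\phi'$. If $\varphi$ touches $\ul u$ from above, then $\varphi+\phi$ touches $\tilde u$ from above, so
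\[
-\del_t\varphi-\del_t\phi+F^-_{A,\nu}(D^2\varphi+D^2z,D\varphi+Dz)\le A.
\]
The first inequality follows from the subadditivity of $m_+$. The second follows in the same way from $m_-(X-Y)\ge m_-(X)-m_+(Y)$.
\end{proof}

\subsection{Improvement of oscillation}
Call $w\in C(Q_1)$ a \emph{$\theta$-solution} if $0\le w\le1$ and there are $\ul w,\ol w\in C(Q_1)$ within $\theta$ of $w$ such that
\[
-\del_t\ul w+F^-_{A+\theta,\bar\nu}(D^2\ul w,D\ul w)\le\theta,\qquad-\del_t\ol w+F^+_{A+\theta,\bar\nu}(D^2\ol w,D\ol w)\ge-\theta.
\]
Here $0\le\bar\nu\le\theta$, and $\bar\nu=0$ if $q\le2$. The scaling
\begin{equation}\label{scale}
u\mapsto M^{-1}u(x_0+rx,t_0+\tau t),\qquad r^q=\tau M^{q-1},
\end{equation}
preserves the first order terms. It multiplies the viscosity by $\tau/r^2$ and the right-hand sides by $\tau/M$.

\begin{lemma}\label{L:osc}
If $\alpha<\alpha_*$, there are $\mu,\theta\in(0,1/2)$ such that every $\theta$-solution has oscillation at most $\mu^\alpha$ on $\ol B_\mu\times[0,\mu^\beta]$.
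\end{lemma}

\begin{proof}
\emph{Step 1.} We find $\mu_0\le1/4$ and $\theta_0\le1/8$ such that every $\theta_0$-solution has oscillation at most $1-\theta_0$ on $\ol B_{\mu_0}\times[0,1/2]$.

Put $A_1=A+1$ and $s=1-t$. Following \cite{CSi}, let
\[
U(x,s)=C_0(|x|^2+k\bar\nu s)^{q'/2}s^{1-q'}.
\]
With $y=|x|^2/(|x|^2+k\bar\nu s)$, a computation gives
\[
\del_sU+F^-_{A_1,\bar\nu}(D^2U,DU)\ge\frac Us\Big[\Big(\frac{q'}2-\frac{q'}k\Big)(1-y)-(q'-1)+\frac{C_0^{q-1}(q')^q}{A_1}y^{q/2}\Big].
\]
If $\bar\nu=0$, then $y=1$. If $\bar\nu>0$, then $q'/2>q'-1$. So the bracket is nonnegative if we take first $k$ and then $C_0\ge3\cdot2^{q'}$ large. Choose $\mu_0$ so that $U\le1/4$ for $|x|\le3\mu_0$, $1/2\le s\le1$ and all small $\bar\nu$. Then choose $e\in(0,1/4]$ with $A_1(e/\mu_0)^q\le e/4$.

Suppose that $w(x_1,1)\le e$ for some $x_1\in\ol B_{2\mu_0}$. Since $U(x-x_1,s)\ge3$ for $|x|=1$, comparison gives
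\[
\ul w(x,t)\le\ul w(x_1,1)+U(x-x_1,s)+\theta_0s.
\]
Hence $w\le e+1/4+3\theta_0\le1-\theta_0$ on $\ol B_{\mu_0}\times[0,1/2]$.

Otherwise $w(\cdot,1)>e$ on $\ol B_{2\mu_0}$. Comparison on $\ol B_{2\mu_0}\times[0,1]$ then gives
\[
\ol w\ge e\Big(1-\frac{|x|^2}{4\mu_0^2}\Big)-\theta_0-\Big(\frac e4+\frac{\theta_0e}{2\mu_0^2}+\theta_0\Big)s.
\]
For small $\theta_0$, this implies $w\ge\theta_0$ on $\ol B_{\mu_0}\times[0,1]$.

\emph{Step 2.} We conclude by compactness, as in \cite{Caf}. Let $w_n$ be $\theta_n$-solutions with $\theta_n\to0$. Put $M_j=(1-\theta_0)^j$, $r_j=\mu_0^j/2$ and $\tau_j=r_j^qM_j^{1-q}$, so that $\tau_{j+1}\le\tau_j/2$. For fixed $j$ and large $n$, Step 1 applies to the first $j$ rescalings \eqref{scale} of $w_n$ at any $(x_0,t_0)\in Q_{1/2}$. Thus $w_n$ has oscillation at most $M_j$ on $\ol B_{r_j}(x_0)\times[t_0,t_0+\tau_j]$.

It follows that a subsequence converges uniformly on $Q_{1/2}$ to some $w$. By stability, $w(x/2,2^{-q}t)$ satisfies the time reversal of \eqref{E:hom}. Fix $\alpha'\in(\alpha,\alpha_*)$. For small $\mu$, the oscillation of $w$ on $\ol B_\mu\times[0,\mu^\beta]$ is at most $C\mu^{\alpha'}$, where $C$ does not depend on the sequence. Choose $\mu$ with $C\mu^{\alpha'}\le\mu^\alpha/2$. If no $\theta$ worked for this $\mu$, a sequence of counterexamples would contradict the uniform convergence.
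\end{proof}

From now on, $\mu$ and $\theta$ are as in Lemma \ref{L:osc}, and $\eta_0=\eta(\theta,A,q)$ is as in Lemma \ref{L:comp}.

\begin{lemma}\label{L:iter}
Let $q,\nu,\alpha$ be as in Theorem \ref{T:1} or \ref{T:2}, with $\nu\le K$. There is $\tau_*>0$ with the following property. Let $M\ge1$, $0<\tau\le\tau_*$, $r^q=\tau M^{q-1}$ and $\nor g\le3K$, and assume that
\begin{equation}\label{mean}
\bE\V_{\eta_0}(g;I)\le\frac\theta8M\,(|I|/\tau)^\kappa\quad\text{whenever }|I|\le2\tau.
\end{equation}
Then, outside an event of probability at most $\exp(-cM^2/(\tau\nor g^2))$,
\[
[u]_{\alpha,U}\le\mu^{-\alpha}M\tau^{-\alpha/\beta}
\]
for every $U\subset\RR^d\times[0,1-\tau]$ and every $u$ that is a solution with coefficient $g$, and has oscillation at most $M$, on $U+(\ol B_r\times[0,\tau])$.
\end{lemma}

\begin{proof}
Put $M_j=M\mu^{j\alpha}$, $r_j=r\mu^j$ and $\tau_j=\tau\mu^{j\beta}$, so that $r_j^q=\tau_jM_j^{q-1}$. Consider the intervals $I=[i\tau_j,(i+2)\tau_j]\cap[0,1]$ with $i\ge0$. Since $\beta\kappa>\alpha$, \eqref{mean} gives $\bE\V_{\eta_0}(g;I)\le\theta M_j/4$. By \eqref{conc}, the probability that $\V_{\eta_0}(g;I)>\theta M_j/2$ for some $i,j$ is at most
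\[
\sum_{j\ge0}\frac2{\tau\mu^{j\beta}}\exp\Big(-\frac{\theta^2M^2}{64\,\tau\nor g^2}\,\mu^{-j(\beta-2\alpha)}\Big).
\]
As $\beta>2\alpha$ and $M/\nor g\ge1/(3K)$, this has the stated size if $\tau_*$ is small.

We work outside this event. We have $\tau_j/M_j\le\tau$. If $\nu>0$, then $\beta\ge2$, and so $\nu\tau_j/r_j^2\le K\tau^{1-2/q}$. Suppose that $u$ has oscillation at most $M_j$ on $\ol B_{r_j}(x_0)\times[t_0,t_0+\tau_j]$, where $(x_0,t_0)\in U$. For small $\tau_*$, Lemma \ref{L:comp} shows that its rescaling \eqref{scale} is, up to an additive constant, a $\theta$-solution. Lemma \ref{L:osc} then gives the same bound at level $j+1$. By induction,
\[
|u(x,t)-u(y,s)|\le\mu^{-\alpha}M\max\big\{|x-y|/r,\ (|t-s|/\tau)^{1/\beta}\big\}^\alpha\quad\text{on }U.
\]
The claim follows because $r\ge\tau^{1/q}\ge\tau^{1/\beta}$.
\end{proof}

\section{First order equations}\label{S:first}

Let $f_0\in C^1_b$ with $\nor{f_0}\le K$, and let $D=\ol B_{7/8}$. Define
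\[
\G_\eta(I)=\G_\eta(I;B)=\sup_\gamma\Big\{\int_If_0(\gamma)\cdot dB-\eta\int_I|\dot\gamma|^{q'}\Big\},
\]
where $\gamma$ ranges over Lipschitz paths in $D$. Let $\G^*_\eta(I)$ be the supremum of $\G_\eta(J;\pm B)$ over $J\subset I$ and both signs. The variable $\G_\eta(I)$ is $K|I|^{1/2}$-Lipschitz. The next lemma replaces all regularity assumptions on $f_0$.

\begin{lemma}\label{L:self}
Let $\eta,\eta_1>0$ and $\Gamma=\bE\G_{\eta_1}([0,1])$. There is $C=C(\eta,\eta_1,q,d,\kappa,K)$ such that
\[
\bE\G^*_\eta(I)\le C(\Gamma|I|+|I|^\kappa)\quad\text{whenever }|I|\le1/C.
\]
\end{lemma}

\begin{proof}
Let $\G^x_\eta(T)$ be the supremum defining $\G_\eta([0,T])$, restricted to paths with $\gamma(0)=x$. Put $G^x_\eta(T)=\bE\G^x_\eta(T)\ge0$. All suprema may be taken over countable families, and by monotone convergence we may argue with finite ones. So we can select maximizers measurably in terms of the increments of $B$ on the relevant interval. We will use that $\int_Jf_0(\gamma)\cdot dB$ has mean zero if $\gamma$ is independent of the increments of $B$ on $J$.

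\emph{Step 1: retracing.} Let $T\le1/2$ and $n=\lfloor1/(2T)\rfloor$. For $0\le j<n$, follow on $[2jT,(2j+1)T]$ a maximizer that starts at $x$ and has cost parameter $2\eta_1$. Retrace it backward on the next interval of length $T$. After time $2nT$, stay at $x$. The return trips double the cost, and their stochastic integrals have mean zero. Hence $\Gamma\ge nG^x_{2\eta_1}(T)$, and so $G^x_{2\eta_1}(T)\le4T\Gamma$.

\emph{Step 2: changing the cost.} Define $L$ by $2\eta_1L^{1/2-q'}=\eta$. Brownian scaling gives
\[
G^x_\eta(T)=L^{-1/2}G^x_{2\eta_1}(LT)\le4L^{1/2}T\Gamma\quad\text{if }LT\le1/2.
\]

\emph{Step 3: freeing the starting point.} Take a $T$-net $x_1,\dots,x_n$ of $D$ with $n\le(C/T)^d$. Given a maximizer for $\G_\eta([T,2T])$, join the nearest $x_i$ to its starting point by a straight path on $[0,T]$. This costs at most $\eta T$ and adds an integral of mean zero. By \eqref{conc} and Step 2, for small $T$,
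\[
\bE\G_\eta([T,2T])\le\bE\max_i\G^{x_i}_\eta(2T)+\eta T\le C(\Gamma T+T^\kappa).
\]

\emph{Step 4: subintervals.} Let $\mathcal D_n$ be the partition of $I$ into $2^n$ equal intervals. Every subinterval with dyadic endpoints is a union of at most two members of each $\mathcal D_n$, without overlaps. Also, $\G_\eta$ is subadditive in the interval. By continuity in the endpoints,
\[
\G^*_\eta(I)\le2\sum_{n\ge0}\ \max_{J\in\mathcal D_n,\,\pm}\G_\eta(J;\pm B).
\]
By Step 3 and \eqref{conc}, the $n$th maximum has mean at most
\[
C\big(\Gamma2^{-n}|I|+\sqrt{n+1}\,(2^{-n}|I|)^\kappa\big).
\]
Summing over $n$ finishes the proof.
\end{proof}

The next lemma will be used for both theorems. Fix a smooth $1$-Lipschitz map $\pi:\RR^d\to D$ that has bounded derivatives and is the identity on $\ol B_{3/4}$.

\begin{lemma}\label{L:alt}
Let $q,\nu,\alpha$ be as in Lemma \ref{L:iter}. Let $f=f_0+f_1$ with $f_0\in C^2_b$ and $\nor{f_0}\le\nor f\le K$, and put $g=f_0\circ\pi+f_1$. Assume that, for some $\eta,\eta_1,C_1>0$:
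\begin{enumerate}[(i)]
\item $\bE\V_{\eta_0}(g;I)\le\bE\G^*_\eta(I)+C_1|I|^{1/2}$ for every $I\subset[0,1]$;
\item there is a Borel function $\mathcal R\ge0$ of the path, with $\bE\mathcal R(B)\le C_1$, such that every subsolution $u$ on $Q_1$ driven by a continuous path $\zeta$ satisfies
\[
\G_{\eta_1}([0,1];-\zeta)\le\osc_{Q_1}u+\mathcal R(\zeta).
\]
\end{enumerate}
Then \eqref{main} holds, with constants that depend also on $\eta,\eta_1,C_1$.
\end{lemma}

\begin{proof}
Define $\tau$ by $\lambda=\mu^{-\alpha}M\tau^{-\alpha/\beta}$, and let $r^q=\tau M^{q-1}$. Then
\[
\tau\le r^q=\mu^{-\beta}(M^{q/\beta}/\lambda)^{\beta/\alpha}.
\]
So $\tau$ and $r$ are as small as we wish if the constant $C$ in \eqref{main} is large. We must show that $p(M,\lambda)\le\exp(-cM^2/(\tau\nor f^2))$. Let $\Gamma$ be as in Lemma \ref{L:self}, and let $\eps>0$ be a small constant.

\emph{Case 1: $\Gamma\le\eps M/\tau$.} By (i) and Lemma \ref{L:self}, for $|I|\le2\tau$,
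\[
\bE\V_{\eta_0}(g;I)\le C(\eps+\tau^\kappa)M(|I|/\tau)^\kappa.
\]
This gives \eqref{mean} if $\eps$ and $\tau$ are small. We have $g=f$ on $\ol B_{3/4}$, $\nor g\le3\nor f$ and $r\le1/4$. So Lemma \ref{L:iter} with $U=Q_{1/2}$ gives the claim.

\emph{Case 2: $\Gamma>\eps M/\tau$.} We show that a subsolution of oscillation at most $M$ is unlikely to exist. Let
\[
E=\{\zeta:\G_{\eta_1}([0,1];-\zeta)-\mathcal R(\zeta)\ge\Gamma/2\}.
\]
The variance bound and Markov's inequality give $\bP(B\notin E)\le2(K+C_1)/\Gamma$, which is at most $1/2$ for small $\tau$. Apply \eqref{borell} with $s=\Gamma/(8\nor f)$.

Suppose that $B=\zeta+h$ as in \eqref{borell}, and that $u$ is a subsolution driven by $B$. Then
\[
u+\nor f\int_0^t|\dot h|
\]
is a subsolution driven by $\zeta$. This is immediate from the definition when $h$ is smooth, and follows in general by approximating $h$ in $H^1$ and using stability. Now (ii) gives $\Gamma/2\le\osc_{Q_1}u+\Gamma/8$. Hence $\osc_{Q_1}u\ge3\Gamma/8>M$ for small $\tau$. Therefore
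\[
p(M,\lambda)\le e^{-s^2/2}\le\exp\big(-cM^2/(\tau^2\nor f^2)\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Take $f_0=f$ and $f_1=0$. Since $\nu=0$, a control $X$ is a random Lipschitz path, and $\pi(X)$ is a path in $D$ whose speed is no larger. Thus $\V_{\eta_0}(g;I)\le\G^*_{\eta_0}(I)$, which gives (i).

The suboptimality principle \cite[Lemma 2.3]{CSe} shows that a subsolution driven by $\zeta$ satisfies
\[
u(\gamma(0),0)\le u(\gamma(1),1)+A+A^{q'-1}\int_0^1|\dot\gamma|^{q'}+\int_0^1f(\gamma)\cdot d\zeta
\]
for every Lipschitz path $\gamma$ in $D$. This gives (ii) with $\eta_1=A^{q'-1}$ and $\mathcal R=A$. None of the constants has involved $m$.
\end{proof}

\section{Second order equations}\label{S:second}

We assume the hypotheses of Theorem \ref{T:2} and split $f$ at the length scale $\nu$:
\[
f_0=P_{2\nu^2}f,\qquad f_1=f-f_0.
\]
The bound on $\omega_1(f,\nu)$ gives
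\begin{equation}\label{low}
\nor{Df_0}+\nu\nor{D^2f_0}\le C\nu^{-1/2}.
\end{equation}
The same bound holds for $f_0\circ\pi$, because $\nu\le K$. The high frequencies are handled by the following lemma, proved in Appendix \ref{S:app}.

\begin{lemma}\label{L:high}
For every $\eta>0$ and $I\subset[0,1]$, we have $\bE\V_\eta(f_1;I)\le C_\eta|I|^{1/2}$.
\end{lemma}

For the low frequencies we reduce to first order. Write $\V^0$ for the functional $\V$ with $\nu=0$, and set
\[
\xi(t)=\nu^{-1/2}\osc_{[t-\nu,t+\nu]}B,\qquad\text{so that }\bE\xi(t)^q\le C.
\]

\begin{lemma}\label{L:low}
If $g_0\in C^2_b$ satisfies \eqref{low} and $\eta>0$, then
\[
\V_\eta(g_0;I)\le\V^0_{c\eta}(g_0;I)+C_\eta\int_I(1+\xi^q).
\]
\end{lemma}

\begin{proof}
Let $X$ be a control on $J\subset I$. If $|J|\le\nu$, we regard $J$ as one block and let $\gamma$ be constant, equal to the initial value of $X$. Otherwise we cut $J$ into blocks with lengths in $[\nu/2,\nu]$, and let $\gamma$ interpolate $X$ linearly on each block. In either case, on each block $J'$,
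\[
\EE\int_{J'}|\dot\gamma|^s\le C\,\EE\int_{J'}(1+|b|^s)\quad\text{for }s=1\text{ and }s=q'.
\]
The function $h=\EE[g_0(X)-g_0(\gamma)]$ vanishes at the left end of each block. By It\^o's formula, $|h'|\le C\nu^{-1/2}\EE(1+|b|+|\dot\gamma|)$. Hence \eqref{parts} and Young's inequality give
\[
\Big|\int_Jh\cdot dB\Big|\le C\int_J\xi\,(1+\EE|b|)\le\frac\eta2\,\EE\int_J|b|^{q'}+C_\eta\int_J(1+\xi^q).
\]
For each realization of $\gamma$, we have $|\int_Jg_0(\gamma)\cdot dB|\le\V^0_{c\eta}(g_0;I)+c\eta\int_J|\dot\gamma|^{q'}$. Take the expectation $\EE$, choose $c$ small, and add the two bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
We verify the hypotheses of Lemma \ref{L:alt}. Since $\V^0_\eta(f_0\circ\pi;I)\le\G^*_\eta(I)$, Lemmas \ref{L:high} and \ref{L:low} give (i). It remains to prove (ii). The argument is pathwise, and we write $B$ for an arbitrary continuous path.

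\emph{Step 1: smoothing the noise.} Cut $[0,1]$ into $\lceil1/\nu\rceil$ equal blocks, whose length lies in $[\nu/(2K),\nu]$. Let $\bar B$ interpolate $B$ linearly on each block, and put $\check B=B-\bar B$. Then $|\check B|\le\nu^{1/2}\xi$ and $|\bar B'|\le C\nu^{-1/2}\xi$.

Let $\eta$, $\phi$ and $z$ be given by Lemma \ref{L:corr} for $f_1$, with $I=[0,1]$ and $\Lambda=R=\delta=1$. Given a subsolution $u$, set
\[
v=u-z+f_0\cdot\check B=\tilde u-\phi-f_0\cdot\bar B.
\]
By \eqref{low}, $|Df_0\cdot\check B|+\nu|D^2f_0\cdot\check B|\le C\xi$. Testing as in Lemma \ref{L:comp}, we find that inside each block
\begin{equation}\label{v}
-\del_tv-\nu m_+(D^2v)+c_1|Dv|^q\le f_0\cdot\bar B'+C(1+\xi^q),\qquad c_1=3^{1-q}/A.
\end{equation}

\emph{Step 2: following a path.} Let $\gamma$ be a smooth path in $D$, and let $\varrho=\nu/(16K)$. We use the logarithmic barrier familiar from state constraint problems \cite{LL},
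\[
\psi(y)=-\varrho\log(1-|y|^2/\varrho^2),\qquad|y|<\varrho.
\]
Since $q>2$, it satisfies $\nu m_+(D^2\psi)\le\frac{c_1}2|D\psi|^q+C$. Put
\[
\ell(t)=\max_{|y|<\varrho}\,[v(\gamma(t)+y,t)-\psi(y)].
\]
If a smooth function $\varphi$ touches $\ell$ from above, then $\varphi(t)+\psi(x-\gamma(t))$ touches $v$ from above at an interior point. At that point, $|f_0(x)-f_0(\gamma)||\bar B'|\le C\xi$. Also, $|D\psi\cdot\dot\gamma|\le\frac{c_1}2|D\psi|^q+C|\dot\gamma|^{q'}$. So \eqref{v} gives, in the viscosity sense on each block,
\[
-\ell'\le f_0(\gamma)\cdot\bar B'+C(1+\xi^q+|\dot\gamma|^{q'}).
\]
We integrate over $[0,1]$. Since $\check B$ vanishes at both ends,
\[
\ell(1)-\ell(0)\le\osc_{Q_1}u+2\sup_{Q_1}|z|,\qquad\Big|\int_0^1f_0(\gamma)\cdot d\check B\Big|\le C\int_0^1\xi|\dot\gamma|.
\]
It follows that
\[
-\int_0^1f_0(\gamma)\cdot dB-C\int_0^1|\dot\gamma|^{q'}\le\osc_{Q_1}u+2\V_\eta(f_1;[0,1])+C\int_0^1(1+\xi^q).
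\]
By density this holds for all Lipschitz paths in $D$. The last two terms define $\mathcal R$, which has bounded mean by Lemma \ref{L:high}. This proves (ii).
\end{proof}

\section{Applications}\label{S:apps}

\begin{proof}[Proof of Theorem \ref{T:3}]
By the hyperbolic scaling we may assume that $T=1$. After time reversal, $|u(\cdot,1)|\le K$.

\emph{Step 1.} We claim that
\begin{equation}\label{glob}
\bE\V_{\eta_0}(f;I)\le C|I|^{1/2}\quad\text{for all }I\subset[0,1].
\end{equation}
By Lemmas \ref{L:high} and \ref{L:low}, it suffices to bound $\bE\V^0_\eta(g;I)$ for fixed $\eta$, where $g=f$ or $g=f_0$. In both cases $\nor g\le K$ and $[g]_{1/2}\le K$. Write $g=\sum_{k\ge0}g_k$, with $g_0=P_1g$ and $g_k=(P_{4^{-k}}-P_{4^{1-k}})g$. Then
\[
\nor{g_k}\le y_k2^{-k/2},\qquad\nor{Dg_k}\le y_k2^{k/2},\qquad\sum_ky_k\le C.
\]
Define $\xi_k$ like $\xi$, with $2^{-k}$ in place of $\nu$. Cut $J\subset I$ into blocks of length $2^{-k}$ and at most one shorter block. For every Lipschitz path $\gamma$, \eqref{parts} gives
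\[
\Big|\int_Jg_k(\gamma)\cdot dB\Big|\le y_k\Big(\osc_IB+\int_J\xi_k(1+|\dot\gamma|)\Big).
\]
With $\Xi=\sum_ky_k\xi_k$, we obtain $\V^0_\eta(g;I)\le C\osc_IB+C\int_I(1+\Xi^q)$. Since $\bE\Xi^q\le C$, this proves \eqref{glob}.

\emph{Step 2.} Write $\V=\V_{\eta_0}(f;[0,1])$. Apply Lemma \ref{L:comp} on $\ol B_R(x_0)\times[0,1]$, and compare $\ul u$ and $\ol u$ with
\[
\pm\big(K+\V+1+(A+2)(1-t)+\eps(1+|x-x_0|^2)^{1/2}\big).
\]
Here $\eps$ is small, and $R$ is then taken large enough to order the lateral values, which is possible because $u$ is bounded. We get $|u|\le C+2\V$ everywhere. By \eqref{glob} and \eqref{conc},
\[
\bP(\osc u>M)\le\exp(-cM^2/\nor f^2)\quad\text{for }M\ge C.
\]

\emph{Step 3.} Fix $\tau=\min\{\tau_*,t_*\}$. For $M\ge C$, \eqref{glob} implies \eqref{mean} with $g=f$. We conclude by Lemma \ref{L:iter}, with $U=\RR^d\times[0,1-t_*]$ and $M=\mu^\alpha\tau^{\alpha/\beta}\lambda$.
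\end{proof}

\section{Optimality}\label{S:opt}

We return to the original direction of time and normalize $B(-1)=0$.

\begin{proof}[Proof of Theorem \ref{T:4}]
(a) Solutions of \eqref{E:hom} solve \eqref{E:ineq} with $f=0$, which rules out $\alpha>\alpha_*$. For constant $f\ne0$, the solution $u=f\cdot B$ is not $\frac12$-H\"older continuous, which rules out $\alpha\ge q/(q+1)$.

Now let $\nu>0$, $d\ge2$ and $\max\{0,\frac{q-2}{q-1}\}<s<\alpha$. Take $f=0$ and $u=\eps|x|^s$. For $x\ne0$, we have $m_+(D^2u)=\eps s|x|^{s-2}$, so $\nu m_+(D^2u)\ge|Du|^q$ in $B_1$ if $\eps$ is small. No test function touches $u$ from above at $x=0$. The second inequality in \eqref{E:ineq} holds because $F^+_{A,\nu}\ge0$. So $u$ is a bounded solution with $[u]_{\alpha,Q_{1/2}}=\infty$.

(b) Let $u=M$ for $t\le-1/2$. For $t>-1/2$, let
\[
u=\min\big\{M,\ (q-1)q^{-q'}|x-2e_1|^{q'}(t+\tfrac12)^{1-q'}\big\}.
\]
By the Hopf-Lax formula, $\del_tu+|Du|^q=0$ in $Q_1$. At $x=0$, $u$ drops from $M$ to $M/2$ in a time of order $M^{1-q}$. Hence $[u]_{\alpha,Q_{1/2}}>cM^{1+(q-1)\alpha/\beta}=cM^{q/\beta}$.

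(c) Let $u=f\cdot B=|f|w$, where $w$ is a scalar Brownian motion, and put $\tau=(M/(8\lambda))^{\beta/\alpha}$. Let $h$ vanish until time $-1/2$, rise linearly to $M/(2|f|)$ in time $\tau$, and then stay constant. If $\nor{w-h}\le M/(8|f|)$, then $\osc u\le M$ and $[u]_{\alpha,Q_{1/2}}\ge2\lambda$. By the Cameron-Martin formula and symmetry, this event has probability at least
\[
\bP(\nor w\le1/8)\exp\big(-M^2/(8\tau|f|^2)\big).
\]
The first factor can be absorbed, because $M^2/(\tau|f|^2)\ge1$.

(d) All functions below depend on $x_1$ only, so we take $d=m=1$. Let $\nu=2$ and
\[
f_n(x)=\sum_{k=n}^{2n}y_k2^{-k}\cos(2^kx),\qquad0\le y_k\le n,\qquad s_n^2=\sum_ky_k^2\to\infty,
\]
where $y_k$ may depend on $n$. Note that $\nor{f_n}\to0$.

For the first assertion, take $y_k=n^{-1/s}$. Since $\omega_2(f_n,r)/r\le4\sum_ky_k\min\{2^kr,(2^kr)^{-1}\}$, the $L^s(dr/r)$ norms are bounded. For the second, take $y_n=\frac12\min\{n,2^n\omega(2^{-n})\}$ and all other $y_k$ equal to $0$.

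Put $\delta=1/s_n$. We construct equations \eqref{E:2} satisfying \eqref{A:F} and constants $c,M>0$ such that, for large $n$ and with probability at least $c$, there is a solution with
\begin{equation}\label{jump}
\osc_{Q_1}u\le M\quad\text{and}\quad u(0,-\tfrac12+3\delta)-u(0,-\tfrac12)\ge c.
\end{equation}
As $\delta\to0$, this contradicts \eqref{main}.

\emph{Step 1: the equation.} Let $\chi(t)$ be smooth and supported in $W=[-\frac12,-\frac12+3\delta]$, with $0\le\chi\le\chi_0\le1/2$ and $\chi=\chi_0$ on the middle third $W'$ of $W$. Take
\[
F=-X-\chi(t)|X|+(|p|^q-1)_+.
\]
Let $u=z+v$, where $z$ and $v$ vanish at $t=-1$, have period $\ell=2\pi2^{-n}$ in $x$, and solve
\[
dz=z_{xx}\,dt+f_n\,dB,\qquad v_t=v_{xx}+\chi|v_{xx}+z_{xx}|.
\]
The second equation is convex and uniformly parabolic, with H\"older continuous data, so it has a classical solution \cite[Chapter XIV]{Li}. Explicitly,
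\[
z_{xx}=-\sum_ky_k\cos(2^kx)O_k(t),\qquad O_k(t)=2^k\int_{-1}^te^{-4^k(t-r)}dB(r).
\]
The Ornstein-Uhlenbeck processes $O_k$ satisfy $\bE\sup_t|O_k|\le C\sqrt k$. Hence $R=\sup|z_{xx}|$ has mean at most $Cn^3$.

We can write $v_t=av_{xx}+\rho$, with $\frac12\le a\le\frac32$ and $|\rho|\le R/2$. Consider $v(x,t)-v(y,t)-R(x-y)(\ell-x+y)$ on the set $0\le x-y\le\ell$. At a positive maximum we would have $v_{xx}(x,t)\le-2R$ and $v_{xx}(y,t)\ge2R$, and so $0\le v_t(x,t)-v_t(y,t)\le-R$. This is impossible, and therefore $|v_x|\le R\ell$. Also $|z_x|\le R\ell$, by periodicity. Thus $\sup|u_x|\to0$ in probability. In particular, $u$ solves \eqref{E:2} with probability tending to one.

\emph{Step 2: the jump.} Let $\langle\cdot\rangle$ denote the average over a period. Then $\langle u\rangle'=\chi\langle|u_{xx}|\rangle$. So $\langle u\rangle$ vanishes before $W$, increases during $W$, and afterwards equals
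\[
\Delta=\int_W\chi\langle|u_{xx}|\rangle\,dt.
\]
From $0\le\bE O_jO_k\le2^{-|j-k|}$ we get $\bE z_{xx}^2\le3s_n^2$ pointwise. By orthogonality, $\bE\langle z_{xx}^2\rangle\ge s_n^2/8$ on $W$. Since $z_{xx}$ is Gaussian, it follows that $\bE\langle|z_{xx}|\rangle\ge c_0s_n$ on $W$, with $c_0$ absolute.

Multiplying the equation for $v$ by $-v_{xx}$ and integrating gives $\int_W\langle v_{xx}^2\rangle\le\chi_0^2\int_W\langle u_{xx}^2\rangle$. Hence
\[
\bE\int_W\langle v_{xx}^2\rangle\le4\chi_0^2\,\bE\int_W\langle z_{xx}^2\rangle\le36\chi_0^2\delta s_n^2.
\]
Since $\delta s_n=1$, we obtain $\bE\Delta^2\le C$ and
\[
\bE\Delta\ge\chi_0\,\bE\int_{W'}\langle|z_{xx}|-|v_{xx}|\rangle\ge\chi_0(c_0-6\chi_0).
\]
Fix $\chi_0=c_0/12$. The Paley-Zygmund and Chebyshev inequalities give $\bP(c\le\Delta\le C)\ge c$. As $\sup|u-\langle u\rangle|\to0$ in probability, \eqref{jump} follows.
\end{proof}

\appendix
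\section{Controlling stochastic integrals}\label{S:app}

\begin{proof}[Proof of Lemma \ref{L:high}]
Replace $f$ by $\nu^{-1/2}f(\nu\,\cdot)$, $X$ by $\nu^{-1}X(\nu\,\cdot)$ and $B$ by $\nu^{-1/2}B(\nu\,\cdot)$. This divides $\V_\eta$ and $|I|$ by $\nu$ and reduces us to $\nu=1$. It suffices to prove that, for an interval $I$ of any length $T$,
\begin{equation}\label{goal}
\bE\V_\eta(f_1;I)\le C_\eta(T^{1/2}+T).
\end{equation}
We have
\begin{equation}\label{LP}
f_1=\sum_{k\ge0}P_{2^{-k}}\phi_k,\qquad\phi_k=f-P_{2^{-k}}f.
\end{equation}
The symmetry of the Gaussian kernel gives $\nor{\phi_k}\le C\omega_2(f,2^{-k/2})$. Thus $\nor{\phi_k}=y_k2^{-k/2}$ with $\sum_ky_k^2\le C$.

Fix a control $X$ on $J\subset I$, and extend it by constants. Put $a=\sigma\sigma^t$, so that $0\le a\le2$ and $a=0$ outside $J$. Let $\zeta$ be equal to $B$ on $J$ and constant on either side. Below, $\tau$ ranges over $\{2^{-n}:n\ge0\}$. Define
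\[
o_\tau(t)=\osc_{[t,t+\tau]}\zeta,\qquad\|\zeta\|_{(s)}=\sup_\tau\tau^{-1/2}\|o_\tau\|_{L^s(\RR)},\qquad\mathcal B=\EE\int_J|b|.
\]
In Steps 1--3 we prove the deterministic estimate
\begin{equation}\label{det}
\Big|\int\EE f_1(X_r)\cdot d\zeta\Big|\le C(T+1)^{1/2}\|\zeta\|_{(2)}+C\|\zeta\|_{(4)}\mathcal B^{3/4}.
\end{equation}
Mollification does not increase these norms. So we may assume that $\zeta$ is smooth and that $\dot\zeta$ is supported in an interval of length $T+1$.

\emph{Step 1: a square function.} For positive definite matrices, let $d(Q,Q')$ be the least $s\ge0$ with $e^{-s}Q\le Q'\le e^sQ$. This is a metric. For $\lambda>0$, set
\[
\bar a_\tau(t)=\frac1\tau\int_t^{t+\tau}a,\qquad\rho_{\tau,\lambda}(t)=\min\big\{1,\ d(\bar a_\tau(t-\tau)+\lambda,\ \bar a_\tau(t)+\lambda)\big\},
\]
and $e(\tau,\lambda)^2=\EE\int\rho_{\tau,\lambda}^2\,dt$. We claim that
\begin{equation}\label{sq}
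\sum_{\tau\le1/2}e(\tau,\lambda)^2\le C(T+1)\begin{cases}\log(2/\lambda),&\lambda\le1,\\ \lambda^{-2},&\lambda\ge1.\end{cases}
\end{equation}
Let $\Psi(Q)=\log\det(1+Q/\lambda)$. If $e^{s_i}$ are the eigenvalues of $(Q+\lambda)^{-1}(Q'+\lambda)$, then
\[
\Psi\Big(\frac{Q+Q'}2\Big)-\frac{\Psi(Q)+\Psi(Q')}2=\sum_i\log\cosh\frac{s_i}2\ge c\min\{1,d(Q+\lambda,Q'+\lambda)\}^2.
\]
Since $\bar a_{2\tau}(t)$ is the average of $\bar a_\tau(t)$ and $\bar a_\tau(t+\tau)$, we get
\[
c\int\rho_{\tau,\lambda}^2\,dt\le\int\Psi(\bar a_{2\tau})\,dt-\int\Psi(\bar a_\tau)\,dt.
\]
The right-hand side telescopes in $\tau$, and each $\bar a_\tau$ is supported in an interval of length $T+1$. For $\lambda\le1$, we use $0\le\Psi(\bar a_\tau)\le C\log(2/\lambda)$. For $\lambda\ge1$, we use $|\Psi(\bar a_\tau)-\tr\bar a_\tau/\lambda|\le C\lambda^{-2}$ and the fact that $\int\tr\bar a_\tau\,dt$ does not depend on $\tau$. This proves \eqref{sq}.

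\emph{Step 2: one frequency.} Let $\nor\phi\le1$ and $0<\delta\le1$. We predict $X$ by a Gaussian whose covariance is read from the recent past, and set
\[
S_\tau=\frac1\tau\int_\RR\EE\int_{t+\tau}^{t+2\tau}P_{\delta+(r-t)\bar a_\tau(t-\tau)}\phi(X_t)\cdot d\zeta(r)\,dt.
\]
As $\tau\to0$, $S_\tau$ tends to $\int\EE P_\delta\phi(X_r)\cdot d\zeta$. We claim that $|S_1|\le C(T+1)^{1/2}\|\zeta\|_{(2)}$ and that, for $\tau\le1/2$,
\begin{equation}\label{step}
|S_\tau-S_{2\tau}|\le C\tau^{-1/2}\|\zeta\|_{(2)}\,e(\tau,\delta/\tau)+C\tau^{1/4}\delta^{-3/8}\|\zeta\|_{(4)}\mathcal B^{3/4}.
\end{equation}

Fix $t$ and $j\in\{1,2\}$. Put $t_j=t+j\tau$, $J_j=[t_j+\tau,t_j+2\tau]$ and $o=\osc_{J_j}\zeta$, and define
\[
G(x,\Sigma,Q)=\int_{J_j}P_{\Sigma+(r-t_j-\tau)Q}\phi(x)\cdot d\zeta(r).
\]
The derivative of $P_\Sigma\phi$ in a matrix direction $E$ is $\del_EP_\Sigma\phi=\frac12\tr(ED^2P_\Sigma\phi)$. If $\pm E_i\le\eps_i\Sigma$, the change of variables $x\mapsto\Sigma^{1/2}x$ shows that
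\[
|\del_{E_1}\cdots\del_{E_l}P_\Sigma\phi|\le C\eps_1\cdots\eps_l\qquad(0\le l\le2).
\]
A further derivative in $x$ costs a factor $C\|\Sigma^{-1/2}\|$. We combine this with \eqref{parts}. If $\Sigma\ge\delta/2$ and $0\le\tau Q\le4\Sigma$, then
\begin{equation}\label{G}
|G|\le Co,\qquad|D_xG|\le Co\,\delta^{-1/2},\qquad|\del_{(E,E')}G|\le Co\,\eps,
\end{equation}
where the last derivative is in $(\Sigma,Q)$, in a direction with $\pm E\le\eps\Sigma$ and $\pm\tau E'\le\eps\Sigma$. The first bound, with $\tau=1$, and the Cauchy-Schwarz inequality give the estimate for $S_1$.

Now let $Q=\bar a_{2\tau}(t-2\tau)$, $Q_1=\bar a_\tau(t)$, $Q_2=\bar a_\tau(t+\tau)$ and $\Sigma_*=\delta+\tau Q$. Split the inner integral in $S_{2\tau}$ over $J_1$ and $J_2$, and translate $t$ in $S_\tau$. This gives
\[
S_\tau-S_{2\tau}=\frac1{2\tau}\sum_{j=1}^2\int_\RR\EE\big[G(X_{t_j},\delta+\tau Q_j,Q_j)-G(X_t,\Sigma_*+j\tau Q,Q)\big]\,dt.
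\]
Put $\Sigma_r=\Sigma_*+j\tau Q-\int_t^ra$. Let $\vartheta$ be the minimum of $t_j$ and the first time $r\ge t$ at which $\Sigma_r-\Sigma_*/2$ is not positive definite. The matrix $Q$ is known at time $t$. In It\^o's formula for $G(X_r,\Sigma_r,Q)$, the second order term cancels the term coming from $\Sigma_r$, and only the drift $b\cdot D_xG$ remains. By \eqref{G},
\begin{equation}\label{ito}
\big|\EE[G(X_\vartheta,\Sigma_\vartheta,Q)-G(X_t,\Sigma_t,Q)]\big|\le Co\,\min\Big\{1,\ \delta^{-1/2}\EE\int_t^{t+2\tau}|b|\Big\}.
\end{equation}

Next let $\lambda=\delta/\tau$ and $\rho=\rho_{\tau,\lambda}(t-\tau)+\rho_{\tau,\lambda}(t)+\rho_{\tau,\lambda}(t+\tau)$. We show that
\begin{equation}\label{end}
|G(X_{t_j},\delta+\tau Q_j,Q_j)-G(X_\vartheta,\Sigma_\vartheta,Q)|\le Co\,\rho.
\end{equation}
If $\rho>1/100$, this follows from $|G|\le Co$. Otherwise the four matrices $\bar a_\tau(t+i\tau)+\lambda$, $-2\le i\le1$, are within distance $\rho$ of one another. Since $Q+\lambda$ is the average of the first two, $\pm\tau(Q_i-Q)\le2\rho\Sigma_*$ for $i=1,2$. Therefore
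\[
\Sigma_{t_j}=\Sigma_*-\tau\sum_{i\le j}(Q_i-Q)\quad\text{satisfies}\quad\pm(\Sigma_{t_j}-\Sigma_*)\le4\rho\Sigma_*.
\]
As $\Sigma_r$ is nonincreasing, $\vartheta=t_j$. The last bound in \eqref{G}, integrated along the segment between the two pairs of matrices, gives \eqref{end}.

Finally, we bound the minimum in \eqref{ito} by the $3/4$ power of its second entry, add \eqref{end}, and integrate in $t$. H\"older's inequality gives \eqref{step}.

\emph{Step 3: summing the frequencies.} Apply Step 2 to each term of \eqref{LP}, with $\delta=2^{-k}$ and $\phi=\phi_k/\nor{\phi_k}$. The terms $S_1$ are summable because $\sum_ky_k2^{-k/2}\le C$. The drift terms are summable because $\sum_{k,n}y_k2^{-k/8}2^{-n/4}\le C$. For the remaining terms, put $l=n-k$. The Cauchy-Schwarz inequality and \eqref{sq} give
\[
\sum_{k\ge0,\,n\ge1}y_k2^{(n-k)/2}e(2^{-n},2^{n-k})\le C\sum_{l\in\mathbb Z}2^{l/2}\Big(\sum_{n\ge1}e(2^{-n},2^l)^2\Big)^{1/2}\le C(T+1)^{1/2}.
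\]
This proves \eqref{det}.

\emph{Step 4: taking expectations.} The norms of $\zeta$ can only increase when $J$ is replaced by $I$, so we now define $\zeta$ with $J=I$. Since $\mathcal B\le T+\EE\int_J|b|^{q'}$, \eqref{det} and Young's inequality yield
\[
\V_\eta(f_1;I)\le C_\eta\big((T+1)^{1/2}\|\zeta\|_{(2)}+\|\zeta\|_{(4)}^4+T\big).
\]
To obtain \eqref{goal}, it remains to check that $\bE\|\zeta\|_{(s)}^s\le CT$ for $s=2,4$.

For $\tau\ge T$, we have $\tau^{-s/2}\int o_\tau^s\le2T^{1-s/2}(\osc_IB)^s$, which has mean at most $CT$. For $\tau<T$, cut $I$ into at most $2T/\tau$ blocks $I_i$ of length at most $\tau$. Then
\[
\tau^{-s/2}\int o_\tau^s\le C\tau\sum_i\big(\tau^{-1/2}\osc_{I_i}B\big)^s.
\]
The summands are independent and have bounded moments. So the right-hand side has mean at most $CT$ and standard deviation at most $C(T\tau)^{1/2}$. These standard deviations sum to at most $CT$ over dyadic $\tau<T$. Hence the supremum over $\tau$ has mean at most $CT$.
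\end{proof}

\end{document}
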